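\documentclass[11pt,a4paper]{article}
\usepackage[top=20mm,bottom=30mm,left=20mm,right=20mm]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\Ggg}{\Gamma_{X\to\gamma\gamma}}
\newcommand{\Gmm}{\Gamma_{X\to\mu^+\mu^-}}
\newcommand{\Li}{\operatorname{Li}_2}

\title{Muon magnetic moment versus photon fusion: stronger bounds on $\Gamma_{X\to\gamma\gamma}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Muon pair production in ultraperipheral $pp$ collisions limits the two-photon width of a hypothetical 28~GeV scalar $X$ with $\Gmm=1.8$~MeV to 46~keV if $X$ is narrow and to 58~MeV if it is wide. We derive much stronger bounds assuming that $X$ couples to photons through fermion loops and is the only new source of the muon anomalous magnetic moment. They follow from inequalities between the decay amplitude and the two-loop contribution to this moment. For one new fermion in the loop, or any number with couplings of one sign, $\Ggg<3.2$~keV at 99.5\% confidence level for any total width. If these fermions are heavier than 100~GeV, $\Ggg<43$~eV. For arbitrary signs we get 1~keV (narrow) and 23~keV (wide) under a weak restriction on the size of the couplings. Without the two assumptions, we lower the bound for the narrow resonance to 30~keV.
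\end{abstract}

\section{Introduction}

The two-photon width of a neutral scalar determines whether it can be seen in photon fusion at the LHC. A particle for which this question has been studied is the dimuon resonance $X$ with the mass $M_X=28.3$~GeV hinted at by the CMS data~\cite{cms28}. In~\cite{gnvz} its coupling to muons,
\begin{equation}
 \Delta\mathcal L=Y\bar\mu\mu X,\qquad \Gmm=\frac{Y^2M_X}{8\pi}=(1.8\pm0.5)~\text{MeV},
 \label{Y}
\end{equation}
was fixed by ascribing to $X$ the difference $\delta a_\mu=(29\pm8)\times10^{-10}$ between the measured muon anomalous magnetic moment and its Standard Model value. Godunov et al.~\cite{source} then used the ATLAS measurement of $pp(\gamma\gamma)\to pp\mu^+\mu^-$~\cite{atlas} to obtain, at 99.5\% confidence level,
\begin{equation}
 \Ggg<46~\text{keV}\quad(\Gamma_X=1.8~\text{MeV}),\qquad
 \Ggg<58~\text{MeV}\quad(\Gamma_X=1.8~\text{GeV}).
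 \label{old}
\end{equation}
We call these two cases narrow and wide.

We know of no later bound derived for this particle, but other searches apply to it. Light-by-light scattering in lead collisions~\cite{lblA,lblC} limits the photon coupling $g$ of an axion-like particle of this mass at the level of $g_0\approx0.1~\text{TeV}^{-1}$. For $X$ this means $\Ggg^2/\Gamma_X\lesssim g_0^2M_X^3/64\pi$, that is,
\begin{equation}
 \Ggg\lesssim45~\text{keV (narrow)},\qquad \Ggg\lesssim1.4~\text{MeV (wide)}.
 \label{lbl}
\end{equation}
Inclusive dimuon searches~\cite{scouting,atlas26} are discussed in Section~3. The status of $\delta a_\mu$ has also changed: its present value is~\cite{wp25,fnal}
\begin{equation}
 \delta a_\mu=(3.8\pm6.3)\times10^{-10}.
 \label{da}
\end{equation}

A scalar coupled to both muons and photons contributes to $a_\mu$ through the Barr--Zee diagram~\cite{bz,chang}, which was not considered in~\cite{source}. The idea of constraining the product of the two couplings in this way is known~\cite{marciano,dm,pv}. The leading logarithm of~\cite{marciano}, with a pointlike vertex and a cutoff of 1~TeV, suggests a width of order 10~eV here. Such an estimate is not yet a bound: it fails if the particles in the loop are light, and loops of opposite signs can cancel in $a_\mu$ without cancelling in the decay. The closest work is that of Baek and Park~\cite{bp} on the 750~GeV diphoton excess. They noticed that for a single particle in the loop its couplings drop out of the ratio of $\delta a_\mu$ to the decay amplitude. They plotted this ratio and found that it is lower in a model with two interfering states.

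We prove a lower bound on this ratio for all masses. We also prove an inequality that holds for any number of fermions with couplings of arbitrary signs. To turn these into bounds on $\Ggg$ we assume the following:
\begin{itemize}
 \item[(i)] the $X\gamma\gamma$ vertex is generated by loops of charged fermions with real, perturbative scalar couplings to $X$, and these fermions, apart from the muon, are heavier than 1~GeV;
 \item[(ii)] $\delta a_\mu$ is the sum of the one-loop and Barr--Zee contributions of $X$.
\end{itemize}
A fermion loop is the mechanism proposed in~\cite{source}, and the absence of other new contributions to $a_\mu$ underlies Eq.~(\ref{Y}). However, a photon fusion bound at given $\Gmm$ and $\Gamma_X$ needs neither assumption, so we also reconsider that bound separately. As in~\cite{source}, each diagram is taken at leading order.

\section{The fermion loop in the $X\to\gamma\gamma$ decay and in the muon magnetic moment}

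Let $X$ interact through $Y_f\bar ffX$ with fermions of masses $m_f$, charges $Q_f$ and multiplicities $N_f$. We choose $Y_\mu=Y>0$ and denote
\begin{equation}
 c_f=\frac{\alpha N_fQ_f^2Y_f}{3\pi m_f},\qquad z_f=\frac{m_f^2}{M_X^2}.
\end{equation}
The standard triangle diagram gives
\begin{equation}
 \Ggg=\frac{|\kappa|^2M_X^3}{16\pi},\qquad \kappa=\sum_fc_fI(z_f),\qquad
 I(z)=3\int\limits_0^1dx\int\limits_0^{1-x}dy\,\frac{1-4xy}{1-xy/z-i0}.
 \label{I}
\end{equation}
In the notation of~\cite{source}, $I=-3F/4$.

The contribution of $X$ to the magnetic moment is
\begin{equation}
 \delta a_\mu=a_1-\frac{Ym_\mu}{4\pi^2}B,\qquad
 a_1=\frac{Y^2m_\mu^2}{4\pi^2M_X^2}\left(\ln\frac{M_X}{m_\mu}-\frac7{12}\right),\qquad
 B=\sum_fc_f\rho_fJ(z_f).
 \label{amu}
\end{equation}
Here $a_1$ is the one-loop term~\cite{gnvz}. The Barr--Zee diagram with an internal photon gives $\rho_f=1$ and (see \cite{chang} and Eqs.~(11a), (12a) of~\cite{bp})
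\begin{equation}
 J(z)=\frac{3z}2\int\limits_0^1dx\,\frac{1-2u}{u-z}\ln\frac uz,\qquad u=x(1-x).
 \label{J}
\end{equation}

The factor $\rho_f$ accounts for the diagram with an internal $Z$~\cite{chk}. Only the vector couplings of $Z$ contribute, so this diagram differs from the photon one by the couplings and the propagator. In terms of the Euclidean loop momentum $k$,
\begin{gather}
 \rho_fJ(z_f)=\int\limits_0^\infty\frac{dk^2}{k^2+M_X^2}
 \left(1+\frac{\epsilon_fk^2}{k^2+M_Z^2}\right)
 \frac32\int\limits_0^1dx\,\frac{(1-2u)m_f^2}{m_f^2+uk^2},
 \label{Z}\\
 \epsilon_f=\frac{(1/4-s_W^2)(T_f/Q_f-s_W^2)}{s_W^2(1-s_W^2)},\nonumber
\end{gather}
where $s_W^2=0.231$ and $T_f$ is the mean of the weak isospin projections of $f_L$ and $f_R$. We take $0\le T_f/Q_f\le1$. This holds for the Standard Model fermions. It also holds for any vector-like multiplet with a common mass and coupling, for which $T_f/Q_f$ is replaced by $\sum T_3Q/\sum Q^2=\sum T_3^2/\sum Q^2$. The bracket in (\ref{Z}) lies between $1$ and $1+\epsilon_f$ and the rest of the integrand is positive. Hence
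\begin{equation}
 0.97<\rho_f<1.09.
 \label{rho}
\end{equation}

We now compare $J$ with $|I|$, starting with heavy fermions, $z\ge1/4$. Since $xy\le1/4$, the integrand in (\ref{I}) is nonnegative and decreases with $z$. Subtracting its value at $z=\infty$ and using $3\iint(1-4xy)xy\,dx\,dy=7/120$, we get
\begin{equation}
 1\le I(z)\le1+\frac{7}{120(z-1/4)}.
 \label{Ib}
\end{equation}
Equation~(\ref{J}) can be written as
\begin{equation}
 J(z)=\frac32\int\limits_0^1dx\,(1-2u)\,\psi\!\left(\ln\frac zu\right),\qquad
 \psi(y)=y+\frac{y}{e^y-1}.
 \label{psi}
\end{equation}
The function $\psi$ increases, while its second term is positive and decreases. The weight $\frac32(1-2u)$ is normalized to unity, and the mean of $-\ln u$ with this weight is $13/6$. Since $u\le1/4$,
\begin{equation}
 \ln z+\frac{13}6\le J(z)\le\ln z+\frac{13}6+\frac{\ln4z}{4z-1}.
 \label{Jb}
\end{equation}
We also see that $J/I$ increases with $z$ in this region.

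For light fermions, $z\le1/4$, the function $I$ is complex and the ratio is not monotonic. Let $v=\sqrt{1-4z}=\tanh(\ell/2)$. The known closed forms are~\cite{source,stockinger}
\begin{equation}
 I=\frac{3z}2\left[4-v^2(\ell-i\pi)^2\right],\qquad
 \int\limits_0^1dx\,\frac{\ln(u/z)}{u-z}=\frac1v\left[\ell^2+\frac{\pi^2}3+4\Li(-e^{-\ell})\right].
\end{equation}
In (\ref{J}) we write $1-2u=(1-2z)-2(u-z)$ and use $(1-2z)/v=\coth\ell$ and $\ln z=-\ell-2\ln(1+e^{-\ell})$. This gives $J=\frac{3z}2P$ and $|I|=\frac{3z}2D$ with
\begin{align}
 P&=\coth\ell\left[\ell^2+\frac{\pi^2}3+4\Li(-e^{-\ell})\right]+4-2\ell-4\ln(1+e^{-\ell}),
 \label{P}\\
 D^2&=(w-4)^2+16\pi^2v^2,\qquad w=v^2(\ell^2+\pi^2).
 \label{D}
\end{align}
At $\ell\to0$ both $P$ and $D$ tend to 4. Thus $J=I$ at $z=1/4$, and $J\ge I$ for all $z\ge1/4$.

Let us show that $2P>D$ for all $\ell$. For $\ell\ge3$ we use $\coth\ell>1$, $\Li(-r)\ge-r$, $\ln(1+r)\le r$ and $4<w<\ell^2+\pi^2$:
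\begin{equation}
 2P\ge2(\ell^2-2\ell+6.89),\qquad D\le\sqrt{(\ell^2+\pi^2-4)^2+16\pi^2}.
\end{equation}
At $\ell=3$ the right-hand sides are 19.78 and 19.47. The derivative of the first is $4\ell-4$, and that of the second is at most $2\ell$, so the first remains larger.

For $\ell\le3$ we note that
\begin{equation}
 P=\int\limits_0^1dx\,(1-2u)\int\limits_0^\infty\frac{d\xi}{(\xi+u)(\xi+z)}
\end{equation}
decreases with $z$ and hence increases with $\ell$. The functions $v$ and $w$ increase with $\ell$ too. Everywhere on an interval $[\ell_1,\ell_2]$ we therefore have $P\ge P(\ell_1)$ and
\begin{equation}
 D^2\le\bar D^2\equiv\max_{i=1,2}\,[w(\ell_i)-4]^2+16\pi^2v^2(\ell_2).
\end{equation}
Table~\ref{grid} covers $[0,3]$ with five intervals, and $2P(\ell_1)>\bar D$ on each of them.

\begin{table}[t]
\centering
\caption{Bounds on the functions (\ref{P}) and (\ref{D}). The values of $P$ are rounded down and those of $\bar D$ are rounded up.}
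\label{grid}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$[\ell_1,\ell_2]$&$[0,1]$&$[1,1.7]$&$[1.7,2.2]$&$[2.2,2.6]$&$[2.6,3]$\\
\hline
$P(\ell_1)$&4&4.60&5.78&7.06&8.37\\
$\bar D$&7.06&8.94&11.44&13.68&16.15\\
\hline
\end{tabular}
\end{table}

We have thus proved that for every fermion with $m_f\ge m_0$
\begin{equation}
 J(z_f)\ge L\,|I(z_f)|,\qquad
 L=\begin{cases}
 1/2,&z_0<1/4,\\[1mm]
 \max\left\{1,\ \dfrac{\ln z_0+13/6}{1+7/(120z_0-30)}\right\},&z_0\ge1/4,
 \end{cases}
 \label{ineq}
\end{equation}
where $z_0=m_0^2/M_X^2$.

The muon loop is fixed by $Y$, so we separate it. Let $\kappa_\mu=c_\mu I(z_\mu)$, and let $\kappa'$ and $B'$ be the sums in (\ref{I}) and (\ref{amu}) without the muon. Suppose that the remaining $Y_f$ have a common sign, which is automatic for a single fermion. Then $|\kappa'|\le\sum|c_f|J(z_f)/L\le|B'|/(0.97L)$, and
\begin{equation}
 \Ggg\le\frac{M_X^3}{16\pi}\left(\frac{|B'|}{0.97L}+|\kappa_\mu|\right)^2.
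 \label{same}
\end{equation}
The number of fermions, their charges and their couplings have dropped out, and $\Gamma_X$ does not enter.

Finally, let the signs be arbitrary. We now take the loop to contain $\mu$, $\tau$, $c$, $b$ and any set of fermions heavier than $m_0=100$~GeV, which is about the reach of LEP for new charged particles. The cancellation is limited because $c_f$ falls as $1/m_f$ while $J$ grows only logarithmically. To use this, we write for any constant $L_*$
\begin{equation}
 \kappa'=\frac{B'}{L_*}+\sum_{f\ne\mu}c_fh_f,\qquad h_f=I(z_f)-\frac{\rho_fJ(z_f)}{L_*},
 \label{split}
\end{equation}
and choose $L_*=5.3$. For a heavy fermion let $t=\ln(m_f/m_0)\ge0$. Equations~(\ref{Ib}) and (\ref{Jb}) give $1\le I\le1.005$ and $4.69+2t\le J\le4.78+2t$. Together with (\ref{rho}) this yields
\begin{equation}
 0.016-0.412\,t\le h_f\le0.147.
\end{equation}
The maximum of $(0.412\,t-0.016)e^{-t}$ is reached at $t=1.04$ and equals 0.146. Hence $|h_f|/m_f<0.15/m_0$ for every $m_f\ge m_0$, and
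\begin{equation}
 |\kappa|\le\frac{|B'|}{5.3}+|\kappa_\mu|+0.15\,\frac{\alpha S}{3\pi m_0}+\sum_{f=\tau,c,b}|c_fh_f|,
 \qquad S=\sum_{m_f\ge m_0}N_fQ_f^2|Y_f|.
 \label{any}
\end{equation}
Without information on $a_\mu$, the coefficient 0.15 would be replaced by 1.

The term with $S$ cannot be removed. Take two fermions with masses 100 and 300~GeV and $\epsilon_f=0$. Then $B'=0$ for $c_2\approx-0.69\,c_1$, while $\kappa'\approx0.31\,c_1$ and $\alpha S/3\pi m_0=|c_1|+3|c_2|\approx3.1|c_1|$. So the best possible coefficient lies between about 0.10 and 0.15.

\section{Numerical estimates}

We use the same $\Gmm=1.8$~MeV as in (\ref{old}). Then $Y=0.040$, $a_1=28.3\times10^{-10}$ and $Ym_\mu/4\pi^2=1.07\times10^{-4}$~GeV.

The two-sided 99.5\% interval for $10^{10}\delta a_\mu$ is $(-13.9,\,21.5)$ according to (\ref{da}), and $(6.5,\,51.5)$ for the value used in~\cite{gnvz,source}. The difference comes mostly from the hadronic vacuum polarization. We allow the union of the two intervals, so that our bounds hold for either evaluation. From (\ref{amu}),
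\begin{equation}
 -2.2\times10^{-5}~\text{GeV}^{-1}<B<3.95\times10^{-5}~\text{GeV}^{-1}.
\end{equation}
This range includes a complete cancellation between the one-loop and two-loop terms. The muon loop gives $|\kappa_\mu|=8.1\times10^{-7}~\text{GeV}^{-1}$. Its contribution to $B$ is about $+7\times10^{-7}~\text{GeV}^{-1}$; Eq.~(\ref{J}) is only approximate for $f=\mu$, but we need just the sign and the order of magnitude. Therefore
\begin{equation}
 |B'|<4.0\times10^{-5}~\text{GeV}^{-1}.
 \label{B}
\end{equation}

Substitution in (\ref{same}) gives Table~\ref{res}. In particular, for couplings of one sign,
\begin{equation}
 \Ggg<3.2~\text{keV}\quad(m_f>1~\text{GeV}),\qquad
 \Ggg<43~\text{eV}\quad(m_f>100~\text{GeV}).
 \label{main1}
\end{equation}
Heavy charged scalars can be treated in the same way using their loop functions~\cite{bp}. The weight in (\ref{psi}) becomes $6u$, and the constants $13/6$ and $7/120$ become $5/3$ and $2/15$. For masses above 100~GeV this gives $L=4.14$ and 53~eV.

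\begin{table}[t]
\centering
\caption{Upper bounds on $\Ggg$ at 99.5\% confidence level for fermions heavier than $m_0$ with couplings of one sign. The last two columns give the factors by which they improve on Eq.~(\ref{old}).}
\label{res}
\begin{tabular}{|c|c|c|c|c|}
\hline
$m_0$&$L$&Bound&Gain, narrow $X$&Gain, wide $X$\\
\hline
1 GeV&0.5&3.2 keV&14&$1.8\times10^4$\\
$M_X/2$&1&0.80 keV&57&$7\times10^4$\\
45 GeV&3.01&95 eV&480&$6\times10^5$\\
100 GeV&4.66&43 eV&$1.1\times10^3$&$1.3\times10^6$\\
1 TeV&9.29&13 eV&$3.5\times10^3$&$4\times10^6$\\
\hline
\end{tabular}
\end{table}

Varying $\Gmm$ within the error in (\ref{Y}) raises these bounds by less than 15\%. Since (\ref{da}) no longer calls for a nonzero $Y$, smaller couplings are of interest too. With (\ref{da}), the largest allowed values of $Y|B'|$ and $Y|\kappa_\mu|$ for $Y\le0.040$ are reached at $Y=0.040$. For all such $Y$, Table~\ref{res} therefore bounds the product $\Ggg\Gmm/(1.8~\text{MeV})$. This is the same product that photon fusion measures at fixed $\Gamma_X$.

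For arbitrary signs we need the last sum in (\ref{any}). The couplings of the light fermions are related to the partial widths $\Gamma_f=N_fY_f^2M_Xv^3/8\pi$. For $\tau$, $c$, $b$ with masses 1.777, 1.5, 4.8~GeV, Eqs.~(\ref{P}) and (\ref{D}) give $|I|=0.224$, $0.176$, $0.841$ and $J=0.158$, $0.126$, $0.530$. Using $|h_f|\le|I|+1.09J/5.3$, we find
\begin{equation}
 |c_fh_f|\le b_f\sqrt{\Gamma_f/\text{GeV}},\qquad
 (b_\tau,b_c,b_b)=(1.07,\ 0.77,\ 0.31)\times10^{-4}~\text{GeV}^{-1}.
\end{equation}
Let $\Gamma'=\Gamma_\tau+\Gamma_c+\Gamma_b$. The Cauchy--Schwarz inequality and Eqs.~(\ref{any}), (\ref{B}) lead to
\begin{equation}
 \sqrt{\frac{\Ggg}{\text{eV}}}<5.7+0.78\,S+91\sqrt{\frac{\Gamma'}{\text{GeV}}}.
 \label{main2}
\end{equation}

For the wide resonance $\Gamma'\le1.8$~GeV. The narrow one decays mostly to muons, and we allow $\Gamma'\le0.5$~MeV. Reaching the limits (\ref{old}) would then require $S>9000$ and $S>260$, respectively. For comparison, $S^2\le\sum N_fQ_f^4\sum N_fY_f^2$, and the top quark together with a full vector-like generation has $\sum N_fQ_f^4=3.85$. In that case $S<25$ all the way to the strong coupling limit $\sum N_fY_f^2=16\pi^2$. For any model with $S\le30$, at 99.5\% confidence level,
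\begin{equation}
 \Ggg<1~\text{keV (narrow)},\qquad \Ggg<23~\text{keV (wide)}.
 \label{main3}
\end{equation}
These bounds are 46 and 2500 times stronger than (\ref{old}), and about 45 and 60 times stronger than (\ref{lbl}).

Let us now drop assumptions (i) and (ii) and return to the ATLAS data for the narrow resonance. The systematic errors in Table~3 of~\cite{atlas} are almost fully correlated between the four mass intervals, a fact not used in~\cite{source}. They largely cancel if the interval containing $X$ is normalized to the other three. The calculated continuum cross sections are 1.24, 0.866, 0.677 and 0.483~pb~\cite{source}. The ratios of the data to these values, with statistical errors, are
\begin{equation}
 0.980\pm0.033,\qquad0.947\pm0.035,\qquad0.898\pm0.035,\qquad1.077\pm0.053.
\end{equation}
The resonance lies in the third interval. The other three average to $0.984\pm0.022$, with $\chi^2=4.2$ for two degrees of freedom. The estimate of the signal to continuum ratio $R$ is thus $\hat R=-0.087$.

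The relative errors of $1+\hat R$ are 3.9\% from statistics, 2.2\% from the normalization and at most 0.5\% from the remaining systematics. We add 1\% for the mass dependence of the calculation. Evaluated at $R=0.08$, with the statistical error scaled as the square root of the yield, they give $\sigma_R=0.047$. The $\text{CL}_s$ condition~\cite{read} is $\Phi[(\hat R-R)/\sigma_R]/\Phi(\hat R/\sigma_R)>0.005$, where $\Phi$ is the normal distribution function. It gives $R<0.082$.

For an isotropic decay, the leading logarithmic fiducial cross section of~\cite{source} is
\begin{equation}
 \sigma_{\rm fid}(X)=\frac{8\alpha^2\Ggg\Gmm}{\Gamma_XM_X^3}\,\Lambda^2
 \int\limits_0^{0.906}\lambda\left(1-\frac{\lambda^2}{3\Lambda^2}\right)d\cos\theta,
 \qquad\lambda=4.8-\ln\frac{1+\cos\theta}{1-\cos\theta}.
\end{equation}
The numbers 0.906 and 4.8 come from the cuts $p_T>6$~GeV and $|\eta|<2.4$. The logarithm is $\Lambda=\ln[(2\hat q\gamma)^2/M_X^2]=9.17$, with the photon momentum cutoff $\hat q=0.20$~GeV and the proton Lorentz factor $\gamma=6930$. The integral equals $3.34-0.20$, so
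\begin{equation}
 \sigma_{\rm fid}(X)=1.93~\text{fb}\times\frac{\Ggg}{\text{keV}}\,\frac{\Gmm}{\Gamma_X}.
 \label{sig}
\end{equation}
This is 10\% below the signal used in~\cite{source}, where the second term was omitted. The continuum in the same approximation is 0.68~pb. Taking the same efficiency and survival factor for both, we get
\begin{equation}
 \Ggg<30~\text{keV at 99.5\% confidence level (narrow)}.
 \label{direct}
\end{equation}
Much of this gain is due to the deficit in the third interval. Replacing $\hat R$ by zero, as is done in~\cite{source}, would give 43~keV.

We have not recast the inclusive dimuon search~\cite{scouting}, which requires the inelastic photon flux, and can only estimate its reach. Proton dissociation raises the photon fusion rate about fourfold (Table~1 of~\cite{atlas}), and inclusive limits in the neighbouring mass range are 20--110~fb~\cite{atlas26}. With (\ref{sig}) this points to roughly 3--15~keV for the narrow resonance and to MeV values for the wide one. Such a recast may supersede (\ref{direct}) and approach the first line of Table~\ref{res} in the narrow case. It would remain about two orders of magnitude above the bound for heavy fermions.

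\section{Conclusions}

The fermion loop that couples $X$ to photons also enters the muon magnetic moment, and by Eq.~(\ref{ineq}) no choice of the fermion mass can hide it there. For $\Gmm=1.8$~MeV and couplings of one sign, the limits of 46~keV and 58~MeV are both replaced by 3.2~keV, or by 43~eV if the fermions are heavier than 100~GeV. Cancellations between fermions are limited by Eq.~(\ref{main2}), which gives 1~keV and 23~keV for $S\le30$. Equations~(\ref{ineq}) and (\ref{same}) apply to any other scalar much heavier than the muon.

These bounds can be evaded if an unrelated contribution to $a_\mu$ cancels that of $X$. For heavy fermions of one sign, reaching 46~keV would need a cancellation to about 3\%, and reaching 58~MeV to about 0.1\%. If such a cancellation is allowed, only the modest improvement (\ref{direct}) remains.

A narrow $X$ with $\Ggg<43$~eV adds less than 0.1~fb to a continuum of 680~fb. A visible peak at 28~GeV in ultraperipheral collisions would therefore require either a cancellation in $a_\mu$ or a different origin of the photon coupling, or else a muon coupling well below~(\ref{Y}).

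\end{document}
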